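# Variational formulations of Friedrichs-type systems on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract**

Berggren and Hägg proved that the first-order acoustic system, with weakly imposed initial and impedance conditions, has a well-posed space–time variational formulation when the medium is homogeneous and the boundary is smooth. We extend this result to all symmetric hyperbolic systems whose spatial symbol has constant rank, on all bounded Lipschitz domains. The material coefficients need only be bounded and measurable, and the strictly dissipative boundary condition may vary measurably in space and time. We also determine the best stability constant and show that it is sharp already for acoustics. The main tool is a density theorem for functions in the graph space that have square integrable traces. Finally, we show that the rank condition cannot be omitted: for an explicit $3\times3$ system with constant coefficients on a convex domain, the energy identity fails and the solution is not unique.

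## 1 Introduction

Waves in fluids, electromagnetic media, and elastic solids are described by first-order systems of the symmetric type studied by Friedrichs [8]. On a space–time cylinder $Q=\Omega\times(0,\tau)$ with lateral boundary $\Sigma$ and base $Q_0$, a typical problem reads

$$
M\partial_t\xi+D\xi=f\ \text{ in }Q,\qquad \operatorname{tr}^-\xi-\alpha\operatorname{tr}^+\xi=g\ \text{ on }\Sigma,\qquad \xi=\xi_s\ \text{ on }Q_0. \tag{1.1}
$$

Here $M$ is positive definite, $D$ is a formally skew-symmetric first-order operator in space, and $\operatorname{tr}^-\xi$ and $\operatorname{tr}^+\xi$ are the incoming and outgoing characteristic variables. The reflection coefficient satisfies $|\alpha|\le\alpha_M<1$.

For smooth functions, stability follows from the energy identity. The difficulty is to extend this identity to weak solutions. The classical arguments of Lax & Phillips [13] and Rauch [18] use tangential smoothing and need a regular boundary. The abstract theory of Ern, Guermond & Caplain [6], developed further for instance in [3], describes the admissible boundary conditions intrinsically, but its hypotheses must be verified for each concrete problem.

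Berggren & Hägg [2] proposed a variational formulation in which the three equations in (1.1) are tested by three independent $L^2$ functions. Their main result [2, Thm. 5.16] concerns acoustics with a constant speed of sound in a $C^{1,1}$ domain. It states that the problem $a(\hat\eta,\xi)=l(\hat\eta)$ has a unique solution, and that

$$
\|\xi\|_V\le\frac{8\mathrm e\,\tau}{1-\alpha_M}\,\|l\|. \tag{1.2}
$$

The proof relies on Rauch's density theorem.

Results on nonsmooth domains use additional structure of the operator. Führer, González & Karkulik [9] prove space–time isomorphism and density theorems for acoustics with homogeneous Dirichlet conditions on polygonal domains. Kurula & Zwart [12] and Skrepek [20] treat the wave equation and, more generally, block off-diagonal operators $D$ with constant coefficients on Lipschitz domains, by means of boundary triples and semigroups. For the curl operator, Ben Belgacem et al. [1] prove that smooth fields are dense among those with square integrable tangential trace, and Skrepek & Pauly [21] extend this to partial traces. Closest to our general setting are Halpern & Rauch [10, 11]. They prove existence and uniqueness of solutions with square integrable traces for strictly dissipative problems at multihedral corners, provided that $D$ is elliptic or has a hidden ellipticity.

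The natural question is whether the formulation of [2] is well posed for every symmetric system on every Lipschitz domain. We prove that it is whenever the symbol of $D$ has constant rank (theorem 4.6). This class contains all elliptic $D$, as well as acoustics, Maxwell's equations, and elastodynamics in arbitrary bounded measurable media. In the norms of [2], the bound (1.2) improves to

$$
\|\xi\|_V\le\tau\,\kappa(\alpha_M)\,\|l\|,\qquad \frac1{(1-\alpha_M)^2}<\kappa(\alpha_M)^2<\frac1{(1-\alpha_M)^2}+2, \tag{1.3}
$$

where $\kappa$ is the root of an explicit scalar equation. For each $\alpha_M$, this constant is the best possible, even for acoustics in smooth convex domains (theorem 5.1). Without the rank condition, the answer to the question is no (theorem 6.2). Weak solutions that are not strong have long been known [14, 16]. The point of our example is that the boundary condition is strictly dissipative and the characteristic traces are square integrable.

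The formulation is set up in § 2. The density theorem is proved in § 3 and well-posedness in § 4. The examples in § 5 and § 6 show that the constant cannot be improved and that the rank condition cannot be omitted.

## 2 The variational problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded, connected Lipschitz domain with outward unit normal $n$. Write $\Sigma=\partial\Omega\times(0,\tau)$ and $Q_t=\Omega\times\{t\}$. Functions are real and take values in $\mathbb R^m$. We consider

$$
Du=\sum_{j=1}^d\partial_j(A_ju)+Bu,\qquad T=M\partial_t+D. \tag{2.1}
$$

The matrices $A_j(x)$ are symmetric and Lipschitz on $\bar\Omega$. The matrix $B\in L^\infty(\Omega)^{m\times m}$ satisfies $B+B^T=-\sum_j\partial_jA_j$, so that $D$ is formally skew-symmetric. The matrix $M\in L^\infty(\Omega)^{m\times m}$ is symmetric and uniformly positive definite.

The symbol of $D$ is $A(x,k)=\sum_jk_jA_j(x)$. Split the boundary matrix $A_n=A(x,n(x))$ into its positive and negative parts, $A_n=A_n^+-A_n^-$, and set

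$$
\operatorname{tr}^\pm\phi=(A_n^\pm)^{1/2}\phi|_\Sigma,\qquad L^2_\pm(\Sigma)=\{g\in L^2(\Sigma)^m\mid g\in\operatorname{ran}A_n^\pm\text{ a.e.}\}.
$$

The spaces $L^2_\pm(\partial\Omega)$ are defined in the same way. For $\phi,\xi\in C^1(\bar Q)^m$,

$$
\int_Q(\phi^TT\xi+\xi^TT\phi)=\int_{Q_\tau}\phi^TM\xi-\int_{Q_0}\phi^TM\xi+\int_\Sigma\big[(\operatorname{tr}^+\phi)^T\operatorname{tr}^+\xi-(\operatorname{tr}^-\phi)^T\operatorname{tr}^-\xi\big]. \tag{2.2}
$$

The solution space is defined through this formula. A function $\xi\in L^2(Q)^m$ belongs to $V$ if $T\xi\in L^2(Q)^m$ and there are $\xi_0\in L^2(\Omega)^m$ and $g^\pm\in L^2_\pm(\Sigma)$ such that

$$
\int_Q(\phi^TT\xi+\xi^TT\phi)=-\int_{Q_0}\phi^TM\xi_0+\int_\Sigma\big[(\operatorname{tr}^+\phi)^Tg^+-(\operatorname{tr}^-\phi)^Tg^-\big] \tag{2.3}
$$

for all $\phi\in C^1(\bar Q)^m$ that vanish on $Q_\tau$. These functions are uniquely determined by $\xi$, and we write $\operatorname{tr}^\pm\xi=g^\pm$. The test space is

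$$
L=L^2(Q)^m\times L^2_-(\Sigma)\times L^2(Q_0)^m,
$$

with elements $\hat\eta=(\eta,\eta_\Sigma,\eta_s)$. Writing $\|v\|_M^2=\int v^TMv$, with the integral taken over $Q$ or $\Omega$, we use the norms

$$
\begin{aligned}
\|\xi\|_V^2&=\|\xi\|_M^2+\tau^2\|T\xi\|_{M^{-1}}^2+\tau\|\operatorname{tr}^-\xi\|_{L^2(\Sigma)}^2+\tau\|\xi_0\|_M^2,\\
\|\hat\eta\|_L^2&=\|\eta\|_M^2+\tau\|\eta_\Sigma\|^2_{L^2(\Sigma)}+\tau\|\eta_s\|_M^2 .
\end{aligned}
$$

Let $\alpha\in L^\infty(\Sigma)^{m\times m}$ satisfy, almost everywhere and in the spectral norm,

$$
\operatorname{ran}\alpha\subset\operatorname{ran}A_n^-,\qquad|\alpha|\le\alpha_M<1. \tag{2.4}
$$

For data $(f,g,\xi_s)\in L$, define

$$
\begin{aligned}
a(\hat\eta,\xi)&=\int_Q\eta^TT\xi+\int_\Sigma\eta_\Sigma^T(\operatorname{tr}^-\xi-\alpha\operatorname{tr}^+\xi)+\int_{Q_0}\eta_s^TM\xi_0,\\
l(\hat\eta)&=\int_Q\eta^Tf+\int_\Sigma\eta_\Sigma^Tg+\int_{Q_0}\eta_s^TM\xi_s .
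\end{aligned}
$$

The variational formulation of (1.1) is the following.

$$
\text{Find }\xi\in V\text{ such that }a(\hat\eta,\xi)=l(\hat\eta)\qquad\forall\hat\eta\in L. \tag{2.5}
$$

Equivalently, $\mathcal L_\alpha\xi=(f,g,\xi_s)$, where $\mathcal L_\alpha\xi=(T\xi,\operatorname{tr}^-\xi-\alpha\operatorname{tr}^+\xi,\xi_0)$. Well-posedness in the sense of Nečas [4, Thm. 2.6] means that $\mathcal L_\alpha:V\to L$ is an isomorphism. The quantity that appears in the inf–sup condition is

$$
\|a(\cdot,\xi)\|^2=\sup_{\hat\eta\ne0}\frac{a(\hat\eta,\xi)^2}{\|\hat\eta\|_L^2}=\|T\xi\|_{M^{-1}}^2+\frac1\tau\|\operatorname{tr}^-\xi-\alpha\operatorname{tr}^+\xi\|_{L^2(\Sigma)}^2+\frac1\tau\|\xi_0\|_M^2. \tag{2.6}
$$

## 3 Density of smooth functions

Our structural assumption concerns only a neighborhood of the boundary.

**(R)** There is a closed neighborhood $\mathcal N$ of $\partial\Omega$ in $\bar\Omega$ such that the rank of $A(x,k)$ is the same for all $x\in\mathcal N$ and all $k\ne0$.

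By continuity and compactness, the nonzero eigenvalues of $A(x,k)$ are then bounded away from zero for $x\in\mathcal N$ and $|k|=1$. In particular, the pseudoinverse $A_n^\dagger$ is bounded on $\partial\Omega$.

Let $X$ be the space of all $u\in L^2(\Omega)^m$ with $Du\in L^2(\Omega)^m$ for which there is a function $\gamma_nu\in L^2(\partial\Omega)^m$ such that

$$
\int_\Omega(\phi^TDu+u^TD\phi)=\int_{\partial\Omega}\phi^T\gamma_nu\qquad\forall\phi\in C^1(\bar\Omega)^m. \tag{3.1}
$$

It is a Hilbert space with $\|u\|_X^2=\|u\|^2+\|Du\|^2+\|\gamma_nu\|^2$. It contains $H^1(\Omega)^m$ continuously, with $\gamma_nu=A_nu$ there, and it is preserved by multiplication with smooth scalar functions.

Mollifiers that sample a function from inside the domain preserve control of $Du$, whereas mollifiers that sample its zero extension from outside preserve control of the trace. Both kinds are standard; see, for instance, [5]. We will apply the first kind to the component of $u$ in the range of the symbol and the second kind to the component in its kernel. The use of the corresponding projections as Fourier multipliers goes back to Schulenberger & Wilcox [19] and Murat [15]. The kernel we need is supplied by the following lemma, proved in the appendix.

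**Lemma 3.1.** *Assume (R), and let $\theta\in C_0^\infty(\mathbb R^d)$ satisfy $\int z^\beta\theta=0$ for $|\beta|\le d+3$. There is a real matrix function $E(x,z)$ on $\mathcal N\times\mathbb R^d$, smooth in $z$, such that, for $|\beta|\le2$,*

$$
|\partial_z^\beta E(x,z)|+\frac{|\partial_z^\beta E(x,z)-\partial_z^\beta E(x',z)|}{|x-x'|}\le C(1+|z|)^{-d-2}, \tag{3.2}
$$

*and such that $P(x,z)=\sum_j\partial_{z_j}E(x,z)A_j(x)$ satisfies*

$$
\sum_jA_j(x)\,\partial_{z_j}P(x,z)=\sum_jA_j(x)\,\partial_j\theta(z). \tag{3.3}
$$

**Theorem 3.2.** *Under assumption (R), the space $C^1(\bar\Omega)^m$ is dense in $X$.*

*Proof.* Let $u\in X$, and put $F=Du-Bu$ and $h=\gamma_nu$. For $H\in C^1(\mathbb R^d)^{m\times m}$ and $x\in\bar\Omega$, use the rows of $y\mapsto H(x-y)$ as test functions in (3.1). This gives

$$
\begin{aligned}
\sum_j\int_\Omega\partial_jH(x-y)A_j(x)u(y)\,dy={}&\int_\Omega H(x-y)F(y)\,dy-\int_{\partial\Omega}H(x-y)h(y)\,dS_y\\
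&+\sum_j\int_\Omega\partial_jH(x-y)\big(A_j(x)-A_j(y)\big)u(y)\,dy .
\end{aligned} \tag{3.4}
$$

By a partition of unity, we may assume that $u$ vanishes outside a compact subset of a small ball $U$. If $\bar U\subset\Omega$, Friedrichs' lemma [7] gives the approximation by ordinary mollification. We therefore let $U$ be centered on $\partial\Omega$, with $U\cap\bar\Omega\subset\mathcal N$. Since the boundary is a Lipschitz graph, for small $U$ there is an open ball $\mathcal B$ such that, for all small $\epsilon>0$,

$$
x+\epsilon\mathcal B\subset\Omega\quad(x\in U\cap\bar\Omega),\qquad(x-\epsilon\mathcal B)\cap\Omega=\emptyset\quad(x\in U\cap\partial\Omega). \tag{3.5}
$$

Choose $\rho\in C_0^\infty(\mathcal B)$ with $\int\rho=1$ and $\int z^\beta\rho=0$ for $1\le|\beta|\le d+3$. A suitable polynomial times a nonnegative bump function has these properties. Put $\check\rho(z)=\rho(-z)$ and apply lemma 3.1 to $\theta=\check\rho-\rho$.

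Let $\omega(z)=(1+|z|)^{-d-1}$. For each of $\rho$, $\check\rho$, $P$, and $\omega$, a subscript $\epsilon$ denotes the scaling $\rho_\epsilon(z)=\epsilon^{-d}\rho(z/\epsilon)$ in the variable $z$. Extend $u$ and $F$ by zero outside $\Omega$, and define the Lipschitz function

$$
u_\epsilon(x)=\int_\Omega\big[\rho_\epsilon(x-y)+P_\epsilon(x,x-y)\big]u(y)\,dy,\qquad x\in U\cap\bar\Omega. \tag{3.6}
$$

*Convergence in $L^2$.* The first term in (3.6) tends to $u$. Since $P$ is a sum of $z$-derivatives, $\int P(x,z)\,dz=0$. The norm of the second term is therefore at most $C\int\omega(z)\|u(\cdot-\epsilon z)-u\|_{L^2}\,dz$, which tends to zero.

*Boundedness of $Du_\epsilon$.* When (3.6) is differentiated, the dependence of $P_\epsilon$ on its first argument contributes a term bounded by $C\,\omega_\epsilon*|u|$, due to (3.2). For the remaining terms we use (3.3) and $\rho+\theta=\check\rho$. Hence, almost everywhere in $U\cap\Omega$,

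$$
\sum_jA_j(x)\partial_ju_\epsilon(x)=\sum_j\int_\Omega\partial_j\check\rho_\epsilon(x-y)A_j(x)u(y)\,dy+O(\omega_\epsilon*|u|).
$$

Apply (3.4) with $H=\check\rho_\epsilon I$. The boundary integral vanishes by the first property in (3.5), and $|A_j(x)-A_j(y)|\le C|x-y|$. The right side above is thus bounded by $C\,\omega_\epsilon*(|F|+|u|)$. By Young's inequality, $Du_\epsilon$ is bounded in $L^2(U\cap\Omega)^m$, uniformly in $\epsilon$.

*Boundedness of the trace.* Let $x\in U\cap\partial\Omega$. The first term in (3.6) vanishes by the second property in (3.5). The second term is the left side of (3.4) for $H(z)=\epsilon^{1-d}E(x,z/\epsilon)$. By (3.2), we have $|H(z)|+|z||\nabla H(z)|\le C\epsilon\,\omega_\epsilon(z)$, so that

$$
|u_\epsilon(x)|\le C\int_\Omega\epsilon\,\omega_\epsilon(x-y)\big(|F|+|u|\big)(y)\,dy+C\int_{\partial\Omega}\epsilon\,\omega_\epsilon(x-y)|h(y)|\,dS_y .
$$

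A ball of radius $r$ meets $\partial\Omega$ in a set of area at most $Cr^{d-1}$. Summation over dyadic shells gives

$$
\sup_y\int_{\partial\Omega}\epsilon\,\omega_\epsilon(x-y)\,dS_x\le C,\qquad\text{while}\qquad\int_{\mathbb R^d}\epsilon\,\omega_\epsilon=C\epsilon .
$$

Schur's test now yields

$$
\|u_\epsilon\|_{L^2(U\cap\partial\Omega)}\le C\epsilon^{1/2}\big(\|F\|_{L^2(\Omega)}+\|u\|_{L^2(\Omega)}\big)+C\|h\|_{L^2(\partial\Omega)}.
$$

*Conclusion.* Take $\chi\in C_0^\infty(U)$ equal to one on the support of $u$. The functions $\chi u_\epsilon\in H^1(\Omega)^m$ are bounded in $X$ and converge to $u$ in $L^2$. They therefore converge weakly to $u$ in $X$. A closed subspace is weakly closed, so $u$ lies in the closure of $H^1(\Omega)^m$ in $X$, which is also the closure of $C^1(\bar\Omega)^m$. □

**Corollary 3.3.** *Assume (R). Each $u\in X$ satisfies $\gamma_nu=(A_n^+)^{1/2}g^+-(A_n^-)^{1/2}g^-$ for unique $g^\pm\in L^2_\pm(\partial\Omega)$, and*

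$$
2\int_\Omega u^TDu=\int_{\partial\Omega}\big(|g^+|^2-|g^-|^2\big). \tag{3.7}
$$

*Proof.* For smooth $u$, the claims hold with $g^\pm=(A_n^\pm)^{1/2}A_n^\dagger\gamma_nu$. These maps are continuous on $X$, so theorem 3.2 applies. Uniqueness holds because the ranges of $A_n^+$ and $A_n^-$ are orthogonal. □

## 4 A well-posed variational formulation

We assume (R) throughout this section. It enters only through corollary 3.3, which applies to $-D$ as well as to $D$. We begin with the case $\alpha=0$.

**Lemma 4.1.** *If $\xi\in V$ and $\mathcal L_0\xi=0$, then $\xi=0$.*

*Proof.* Let $\vartheta_\epsilon\in C_0^\infty(0,\epsilon)$ be a mollifier, and put $\xi^\epsilon(t)=\int_0^\tau\vartheta_\epsilon(t-s)\xi(s)\,ds$ for $0\le t\le\tau$. Define $g^\epsilon$ from $\operatorname{tr}^+\xi$ in the same way. The test function $\phi(x,s)=\vartheta_\epsilon(t-s)\varphi(x)$, with $\varphi\in C^1(\bar\Omega)^m$, is admissible in (2.3). It shows that $\xi^\epsilon(t)\in X$, with

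$$
D\xi^\epsilon=-M\partial_t\xi^\epsilon,\qquad\gamma_n\xi^\epsilon=(A_n^+)^{1/2}g^\epsilon .
$$

By (3.7), $\frac d{dt}\|\xi^\epsilon(t)\|_M^2=-\int_{\partial\Omega}|g^\epsilon(t)|^2\le0$. Since $\xi^\epsilon(0)=0$, we have $\xi^\epsilon=0$. Let $\epsilon\to0$. □

**Lemma 4.2.** *The set $\mathcal L_0\,C^1(\bar Q)^m$ is dense in $L$.*

*Proof.* Suppose that $\hat\eta\in L$ satisfies

$$
\int_Q\eta^TT\phi+\int_\Sigma\eta_\Sigma^T\operatorname{tr}^-\phi+\int_{Q_0}\eta_s^TM\phi=0\qquad\forall\phi\in C^1(\bar Q)^m. \tag{4.1}
$$

Then $T\eta=0$. Reversing time replaces $D$ by $-D$ and interchanges $\operatorname{tr}^+$ and $\operatorname{tr}^-$. Equation (4.1), for $\phi$ vanishing on $Q_0$, thus says that $\eta(\tau-t)$ lies in the space $V$ of the operator $M\partial_t-D$, with zero initial value and zero incoming trace. By lemma 4.1, $\eta=0$. Equation (4.1) then gives $\eta_\Sigma=0$ and $\eta_s=0$. □

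**Lemma 4.3.** *The space $V$ is a Hilbert space in which $C^1(\bar Q)^m$ is dense, and $\mathcal L_0:V\to L$ is an isomorphism. Moreover, $V$ embeds continuously in $C([0,\tau];L^2(\Omega)^m)$, with $\xi(0)=\xi_0$, and $\operatorname{tr}^+:V\to L^2_+(\Sigma)$ is bounded. For $\xi\in V$, the energy $\mathcal E(t)=\|\xi(t)\|_M^2$ is absolutely continuous, and*

$$
\mathcal E'=2\int_\Omega\xi^TT\xi+\int_{\partial\Omega}\big(|\operatorname{tr}^-\xi|^2-|\operatorname{tr}^+\xi|^2\big). \tag{4.2}
$$

*Proof.* Identity (4.2) holds for $\phi\in C^1(\bar Q)^m$, and Grönwall's inequality gives

$$
\max_t\|\phi(t)\|_M+\|\operatorname{tr}^+\phi\|_{L^2(\Sigma)}\le C\|\mathcal L_0\phi\|_L. \tag{4.3}
$$

Given data in $L$, lemma 4.2 provides functions $\phi_i\in C^1(\bar Q)^m$ such that $\mathcal L_0\phi_i$ converges to the data. By (4.3), $\phi_i$ converges in $C([0,\tau];L^2(\Omega)^m)$ to some $\xi$, and $\operatorname{tr}^+\phi_i$ converges in $L^2_+(\Sigma)$. Passing to the limit in (2.2) shows that $\xi\in V$, that it has the given data, and that $\phi_i\to\xi$ in $V$.

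By lemma 4.1, every element of $V$ arises in this way. Hence (4.3) and the integrated form of (4.2) extend to $V$. In particular, $\|\xi\|_V$ is equivalent to $\|\mathcal L_0\xi\|_L$, so $V$ is complete. □

We now define the stability constant. For $K>K_0=1/(1-\alpha_M)$, let $w_-<w_+$ be the roots of

$$
(w+1)(w+K^2\alpha_M^2)=K^2w, \tag{4.4}
$$

and put

$$
\Theta(K)=\int_{w_-}^{w_+}\frac{dw}{1+w^2/(K^2-1)} .
$$

**Lemma 4.4.** *The roots are real, and $0\le w_-\le K_0-1<w_+$, with $0<w_-<K_0-1$ if $\alpha_M>0$. The equation $\Theta(K)=1$ has a unique solution $K=\kappa(\alpha_M)$, and $K_0^2<\kappa^2<K_0^2+2$.*

*Proof.* With $K^2=K_0^2+c$ and $w=K_0-1+s$, equation (4.4) becomes

$$
s^2=c\big(\alpha_M+(1-\alpha_M^2)s\big).
$$

This gives the position of the roots relative to $K_0-1$. Their signs follow from $w_-w_+=K^2\alpha_M^2$.

The interval $[w_-,w_+]$ grows with $c$ and shrinks to a point as $c\to0$. Thus $\Theta$ is continuous and strictly increasing, and it tends to $0$ as $K\to K_0$.

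For $c=2$, the interval has length $2\big((1-\alpha_M^2)^2+2\alpha_M\big)^{1/2}\ge2$. It therefore has a subinterval of length $2$ that contains $K_0-1$. On this subinterval, the mean of $w^2$ is at most $K_0^2+1/3<K^2-1$. Jensen's inequality gives $\Theta>1$. □

For $\alpha_M=0$, the equation reads $\mu\arctan\mu=1$ with $\mu^2=\kappa^2-1$, so that $\kappa(0)\approx1.533$. The corresponding factor in (1.2) is $8\mathrm e\approx21.7$.

To prove the inf–sup condition, we replace the exponential weight of [2] by the solution of a Riccati equation, as in the theory of dissipative systems [22].

**Lemma 4.5.** *Under condition (2.4), $\|\xi\|_V\le\tau\kappa(\alpha_M)\|a(\cdot,\xi)\|$ for all $\xi\in V$.*

*Proof.* Replacing $t$ by $t/\tau$ and $D$ by $\tau D$, we may assume that $\tau=1$. Let $w_\pm$ be the roots for $K=\kappa$, put $\mu^2=\kappa^2-1$, and let

$$
w'=-1-w^2/\mu^2,\qquad w(0)=w_+ .
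$$

Since $\Theta(\kappa)=1$, the function $w$ decreases to $w(1)=w_-$. Define

$$
q_w(y,z)=\kappa^2|y-\alpha z|^2-(w+1)|y|^2+w|z|^2 .
$$

Integrate $(w\mathcal E)'$ over $(0,1)$, use (4.2), and complete the square. Together with (2.6), this gives the identity

$$
\begin{aligned}
\kappa^2\|a(\cdot,\xi)\|^2-\|\xi\|_V^2={}&\mu^2\big\|T\xi-\mu^{-2}wM\xi\big\|_{M^{-1}}^2+\int_\Sigma q_{w}(\operatorname{tr}^-\xi,\operatorname{tr}^+\xi)\\
&+(\mu^2-w_+)\,\mathcal E(0)+w_-\,\mathcal E(1).
\end{aligned} \tag{4.5}
$$

For positive $w\in[w_-,w_+]$, equation (4.4) implies that $(w+1)(\kappa^{-2}+\alpha_M^2/w)\le1$. In particular, $w_+\le\mu^2$. Moreover, by the Cauchy–Schwarz inequality,

$$
|y|^2\le\big(|y-\alpha z|+\alpha_M|z|\big)^2\le\big(\kappa^{-2}+\alpha_M^2/w\big)\big(\kappa^2|y-\alpha z|^2+w|z|^2\big),
$$

so $q_w\ge0$. All terms on the right side of (4.5) are thus nonnegative. □

**Theorem 4.6.** *Let $\Omega$ be a bounded Lipschitz domain, let $T$ be as in (2.1), and assume (R) and (2.4). Then $a$ is continuous on $L\times V$, and for each $l\in L'$, problem (2.5) has a unique solution. The solution belongs to $C([0,\tau];L^2(\Omega)^m)$ and satisfies*

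$$
\|\xi\|_V\le\tau\,\kappa(\alpha_M)\,\|l\|. \tag{4.6}
$$

*Proof.* By lemma 4.3, the operators $\mathcal L_{s\alpha}:V\to L$, $0\le s\le1$, are bounded and depend continuously on $s$ in norm, and $\mathcal L_0$ is an isomorphism. By lemma 4.5, they are bounded below uniformly in $s$. The method of continuity shows that $\mathcal L_\alpha$ is an isomorphism, and lemma 4.5 gives (4.6). □

*Remark* 4.7. A term $B_1\xi$ with arbitrary $B_1\in L^\infty(Q)^{m\times m}$ may be added to the equation, at the price of a different constant. Indeed, lemma 4.5 applied to $\mathrm e^{-\lambda t}\xi$ is not even needed. Identity (4.2), the bound $|\alpha|\le\alpha_M$, and Grönwall's inequality show that the operators with $sB_1$ added, $0\le s\le1$, are uniformly bounded below, and the method of continuity applies again.

## 5 Example 1: acoustic waves

Let $\xi=(\boldsymbol u,p)$, $M=I$, and $D\xi=c_0(\nabla p,\nabla\cdot\boldsymbol u)$ with a constant $c_0>0$. The symbol has rank $2$. The ranges of $A_n^\pm$ are spanned by the unit vectors $(\pm n,1)/\sqrt2$. In these bases, $\alpha$ is a scalar and

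$$
\operatorname{tr}^\pm\xi=\sqrt{c_0/2}\,(p\pm n\cdot\boldsymbol u).
$$

The bilinear form and the norms are then those of [2, § 5]. For the domains considered there, the solution spaces also agree, since $C^1(\bar Q)^{d+1}$ is dense in both, by [2, Thm. 5.10] and lemma 4.3. Theorem 4.6 therefore contains [2, Thm. 5.16], with a smaller constant.

For a heterogeneous medium, take $D\xi=(\nabla p,\nabla\cdot\boldsymbol u)$ and $M=\operatorname{diag}(\rho_0I,1/(\rho_0c_0^2))$. The choice $\alpha=(Z-1)/(Z+1)$ prescribes $p-Z\,n\cdot\boldsymbol u$ on $\Sigma$. The functions $\rho_0(x)$, $c_0(x)$, and $Z(x,t)$ need only be measurable and bounded between positive constants. Maxwell's equations, of rank $4$, and velocity–stress elastodynamics, of rank $2d$, are covered in the same way, with the material laws placed in $M$.

We return to the homogeneous medium to show that (4.6) is sharp.

**Theorem 5.1.** *Let $d\ge2$, $c_0,\tau>0$, and $\alpha_M\in[0,1)$. There is a bounded convex domain with $C^\infty$ boundary for which the acoustic problem with $\alpha\equiv\alpha_M$ satisfies*

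$$
\sup_{\xi\in V\setminus\{0\}}\frac{\|\xi\|_V}{\|a(\cdot,\xi)\|}=\tau\,\kappa(\alpha_M).
$$

*Proof.* By scaling, assume that $c_0=\tau=1$. We construct a wave packet that makes the right side of (4.5) small. If $\alpha_M>0$, define $\sigma_0$ and $\sigma_1$ by

$$
\frac{1+\sigma_0}{1-\sigma_0}=\frac{\alpha_M(w_++1)}{w_+},\qquad\frac{1+\sigma_1}{1-\sigma_1}=\frac{\alpha_M(w_-+1)}{w_-}.
$$

By lemma 4.4, $-1<\sigma_0<0<\sigma_1<1$. If $\alpha_M=0$, then $w_-=0$ and $w_+=\mu^2$, and we put $\sigma_0=-1$ and $\sigma_1=1$. In both cases, substitution and equation (4.4) give

$$
q_{w(i)}(1-\sigma_i,1+\sigma_i)=0,\qquad i=0,1. \tag{5.1}
$$

Let $n_i=\sigma_ie_1+(1-\sigma_i^2)^{1/2}e_2$. Choose a smooth convex domain $\Omega$ that contains the open segment from $0$ to $e_1$ and whose boundary is flat near the two endpoints, with outward normals $n_0$ and $n_1$ there. Such a domain is obtained by intersecting the two half-spaces with a large ball and rounding the edges.

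Take a nonzero $\chi\in C_0^\infty(\mathbb R^d)$. If $\alpha_M>0$, let its support lie in the open cone $\{z\mid z\cdot n_0>0,\ z\cdot n_1>0\}$, which contains $e_2$. With $\chi_\epsilon(z)=\epsilon^{-d/2}\chi(z/\epsilon)$, define

$$
v=\lambda^{-1}\chi_\epsilon(x-te_1)\sin\lambda(x_1-t),\qquad\xi=R(t)\,(\nabla v,\partial_1v),
$$

where $R'=\mu^{-2}wR$ and $R(0)=1$. For fixed $\epsilon$ and $\lambda\to\infty$, we have, uniformly on $\bar Q$,

$$
\begin{aligned}
T\xi-\mu^{-2}w\xi&=R\,(0,\Delta v-\partial_1^2v)=O(\lambda^{-1}),\\
\xi&=R\,\chi_\epsilon(x-te_1)\cos\lambda(x_1-t)\,(e_1,1)+O(\lambda^{-1}).
\end{aligned}
$$

The first term on the right side of (4.5) thus tends to zero. The last two terms vanish. Indeed, for $\alpha_M>0$ the packet is outside $\Omega$ at $t=0$ and $t=1$, and for $\alpha_M=0$ their coefficients are zero.

For small $\epsilon$, the packet meets $\Sigma$ only where $|t-i|\le C\epsilon$ and $n=n_i$, for $i=0$ or $1$. There, the leading part of $(\operatorname{tr}^-\xi,\operatorname{tr}^+\xi)$ is a multiple of $(1-\sigma_i,1+\sigma_i)$. By (5.1), $q_{w(t)}(1-\sigma_i,1+\sigma_i)=O(\epsilon)$ there. Since $\int_\Sigma\chi_\epsilon(x-te_1)^2\le C$, we conclude that

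$$
\limsup_{\lambda\to\infty}\big(\kappa^2\|a(\cdot,\xi)\|^2-\|\xi\|_V^2\big)\le C\epsilon .
$$

On the other hand, $\lim_{\lambda\to\infty}\|\xi\|_{L^2(Q)}$ is bounded below by a positive constant independent of $\epsilon$. Letting $\epsilon\to0$ proves the claim. □

*Remark* 5.2. The restriction $\alpha_M<1$ cannot be dropped on any domain. Let $\alpha\equiv-1$ and $\xi=(\nabla v,0)$, where $v\in H^1(\Omega)$ is harmonic with normal derivative $h\in L^2(\partial\Omega)$ of mean zero. Then $\xi\in V$ and $\|\xi\|_V\ge c\|h\|_{L^2}$, whereas $\|a(\cdot,\xi)\|\le C\|h\|_{H^{-1/2}}$. The inf–sup constant is therefore zero.

## 6 Example 2: an ill-posed problem on a convex domain

Let $d=m=3$, with the indices of coordinates, components, and faces taken modulo $3$. Let $M=I$ and

$$
D=\begin{pmatrix}0&\partial_3&\partial_2\\ \partial_3&0&\partial_1\\ \partial_2&\partial_1&0\end{pmatrix},\qquad\Omega=\{x\mid x_1>x_2^2,\ x_2>x_3^2,\ x_3>x_1^2\}. \tag{6.1}
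$$

The domain is convex and contained in the unit cube, hence Lipschitz. Both $D$ and $\Omega$ are invariant under cyclic permutation of the indices. Since $\det A(k)=2k_1k_2k_3$, assumption (R) fails.

The boundary consists of the three faces $\Gamma_i=\{x\in\partial\Omega\mid x_i=x_{i+1}^2\}$. We parametrize $\Gamma_i$ by $(r,s)=(x_{i+1},x_{i+2})$. On $\Gamma_1$, we have $n\,dS=\nu\,dr\,ds$ with $\nu=(-1,2r,0)$, and

$$
A(\nu)v=(2rv_3,\,-v_3,\,2rv_1-v_2). \tag{6.2}
$$

On every face, $A_n$ has the eigenvalues $-1,0,1$. Consequently, each $h\in L^2(\partial\Omega)^3$ with values in $\operatorname{ran}A_n$ has the form $(A_n^+)^{1/2}g^+-(A_n^-)^{1/2}g^-$ with $g^\pm\in L^2_\pm(\partial\Omega)$, and $|g^+|^2-|g^-|^2=h^TA_nh$.

The next lemma shows that (3.7) fails. We construct a beam that is reflected infinitely many times on its way to the vertex at the origin. At each reflection, the traces of the incident and reflected beams nearly cancel.

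**Lemma 6.1.** *There is a function $u\in X$ such that $Du=0$, $h=\gamma_nu$ has values in $\operatorname{ran}A_n$, and $\int_{\partial\Omega}h^TA_nh\ne0$. This integral can be given either sign.*

*Proof.* The map $\Phi(r,s)=(s,r^2)$ is a diffeomorphism of $S=\{(r,s)\mid0<r^2<s<r\}$ onto itself, and $\Phi^2(r,s)=(r^2,s^2)$. Take $\psi_1\in C_0^\infty(S)$ with support in $\{1/4<rs<1/2\}$, and define $\psi_j$ for $j\ge0$ by $\psi_j=\psi_{j+1}\circ\Phi$. For $j\ge1$, put

$$
u^j(x)=\partial_r\psi_j(x_{j+1},x_{j+2})\,e_{j+1}-\partial_s\psi_j(x_{j+1},x_{j+2})\,e_{j+2}.
$$

For example, $u^1=(0,\partial_r\psi_1,-\partial_s\psi_1)$. Each $u^j$ is smooth, is independent of $x_j$, and satisfies $Du^j=0$. Its support in $\bar\Omega$ lies on the segments

$$
r^2\le x_j\le\sqrt s,\qquad(r,s)=(x_{j+1},x_{j+2})\in\operatorname{supp}\psi_j .
$$

These segments join $\Gamma_{j-1}$ to $\Gamma_j$ and avoid the third face.

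*Reflection.* On $\Gamma_1$, the derivatives of $\psi_2$ that define $u^2$ are evaluated at $(x_3,x_1)=\Phi(r,s)$. The chain rule gives $u^2=(-\partial_r\psi_1/(2r),\,0,\,\partial_s\psi_1)$ there. By (6.2),

$$
A(\nu)u^1=(-2r\partial_s\psi_1,\ \partial_s\psi_1,\ -\partial_r\psi_1),\qquad A(\nu)(u^1+u^2)=(0,0,-2\partial_r\psi_1). \tag{6.3}
$$

By cyclic symmetry, for every $j\ge1$,

$$
h_j:=A_n(u^j+u^{j+1})|_{\Gamma_j}=-2|\nu|^{-1}\,\partial_r\psi_j\,e_{j+2}.
$$

We also put $h_0=A_nu^1|_{\Gamma_0}$, and we extend each $h_j$ by zero to $\partial\Omega$.

*Estimates.* There is a $\delta<1$ such that $r$, $s/r$, and $r/\sqrt s$ are at most $\delta$ on the supports of $\psi_1$ and $\psi_2$. For $j=2i+1$ or $2i+2$, and $N=2^i$, the function $\psi_j$ equals $\psi_1$ or $\psi_2$ evaluated at $(r^{1/N},s^{1/N})$. On $\operatorname{supp}\psi_j$, the three quantities above are thus at most $\delta^N$, and

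$$
|r\partial_r\psi_j|+|s\partial_s\psi_j|\le\frac CN,\qquad\int_{\operatorname{supp}\psi_j}\frac{dr\,ds}{rs}\le CN^2 .
$$

Taking suprema over $\operatorname{supp}\psi_j$, we obtain

$$
\begin{aligned}
\|h_j\|_{L^2(\partial\Omega)}^2&\le4\int|\partial_r\psi_j|^2\,dr\,ds\le C\sup\frac sr\le C\delta^N,\\
\|u^j\|_{L^2(\Omega)}^2&\le\int|\nabla\psi_j|^2\sqrt s\,dr\,ds\le C\sup\Big(\frac sr+\frac r{\sqrt s}\Big)\le C\delta^N,\\
\|A_nu^j\|_{L^1(\Gamma_j)}&\le C\int|\nabla\psi_j|\,dr\,ds\le CN\sup r\le CN\delta^N .
\end{aligned}
$$

Hence $u=\sum_{j\ge1}u^j$ and $h=\sum_{j\ge0}h_j$ converge in $L^2$, and $Du=0$. The partial sum $u^1+\dots+u^J$ has the trace $h_0+\dots+h_{J-1}+A_nu^J|_{\Gamma_J}$, whose last term tends to zero in $L^1(\partial\Omega)$. Passing to the limit in (3.1) shows that $u\in X$ and $\gamma_nu=h$. All terms of $h$ have values in $\operatorname{ran}A_n$.

*The flux.* On $\Gamma_i$, the sum $\sum_{j\ge1}h_j$ is a multiple of $e_{i+2}$, and the diagonal of $A_n$ vanishes. Moreover, $\Phi$ decreases the product $rs$, and $\Phi^2$ squares it. So $h_0$ is supported where $rs>1/4$, while $h_3,h_6,\dots$ are supported where $rs<1/4$. Only $h_0$ therefore contributes to the integral. Using $A_n^3=A_n$, the divergence theorem for $u^1$, and (6.3), we find that

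$$
\int_{\partial\Omega}h^TA_nh=\int_{\Gamma_0}(u^1)^TA_nu^1=-\int_{\Gamma_1}(u^1)^TA_nu^1=-2\int\partial_r\psi_1\,\partial_s\psi_1\,dr\,ds .
$$

The choices $\psi_1=\chi(r,s)\cos\lambda(r\mp s)$, with a fixed bump function $\chi$ and large $\lambda$, give both signs. □

To pass from this lemma to the evolution problem, we use the Cayley transform, in the manner of Phillips [17].

**Theorem 6.2.** *For the operator and domain in (6.1), with $\alpha=0$ and any $\tau>0$, there is a nonzero $\xi\in V$ such that $a(\hat\eta,\xi)=0$ for all $\hat\eta\in L$. If $V$ is replaced by the closure of $C^1(\bar Q)^3$ in $V$, there are data for which problem (2.5) has no solution.*

*Proof.* Let $\zeta(x,t)=u(x)$, with $u$ from lemma 6.1. Then $T\zeta=0$, and (2.2) holds for $\xi=\zeta$ and all $\phi\in C^1(\bar Q)^3$, with $\operatorname{tr}^\pm\zeta=g^\pm$. Define

$$
\mathcal I\phi=\Big(\frac{T\phi+\phi}{\sqrt2},\operatorname{tr}^-\phi,\phi(0)\Big),\qquad\mathcal O\phi=\Big(\frac{T\phi-\phi}{\sqrt2},\operatorname{tr}^+\phi,\phi(\tau)\Big),
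$$

as elements of $L^2(Q)^3\times L^2_\mp(\Sigma)\times L^2(\Omega)^3$ with the unweighted inner products. For $\phi\in C^1(\bar Q)^3$, formula (2.2) says that $\|\mathcal I\phi\|=\|\mathcal O\phi\|$ and $(\mathcal I\phi,\mathcal I\zeta)=(\mathcal O\phi,\mathcal O\zeta)$. On the other hand,

$$
\|\mathcal O\zeta\|^2-\|\mathcal I\zeta\|^2=\tau\int_{\partial\Omega}h^TA_nh .
$$

Choose $u$ so that this number is positive. If $\mathcal O\phi_i\to\mathcal O\zeta$ for some $\phi_i\in C^1(\bar Q)^3$, then

$$
\|\mathcal O\zeta\|^2=\lim\,(\mathcal I\phi_i,\mathcal I\zeta)\le\|\mathcal O\zeta\|\,\|\mathcal I\zeta\|,
$$

which is a contradiction. The set $\mathcal O\,C^1(\bar Q)^3$ is thus not dense, and there is a nonzero triple $(\eta,\eta_\Sigma,\eta_\tau)$, with $\eta_\Sigma\in L^2_+(\Sigma)$, such that

$$
\int_Q\eta^T(T\phi-\phi)+\int_\Sigma\eta_\Sigma^T\operatorname{tr}^+\phi+\int_{Q_\tau}\eta_\tau^T\phi=0\qquad\forall\phi\in C^1(\bar Q)^3 .
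$$

Here $\eta\ne0$, since otherwise the other two components would vanish as well. Replace $\phi$ by $\mathrm e^t\phi$ and compare with (2.3). It follows that $\xi=\mathrm e^t\eta$ belongs to $V$, with $T\xi=0$, $\xi_0=0$, and $\operatorname{tr}^-\xi=0$. This proves the first claim.

With the opposite sign in lemma 6.1, the same argument shows that $\mathcal I\,C^1(\bar Q)^3$ is not dense. Since

$$
\mathcal I(\mathrm e^{-t}\phi)=\big(\mathrm e^{-t}T\phi/\sqrt2,\ \mathrm e^{-t}\operatorname{tr}^-\phi,\ \phi(0)\big),
$$

the set $\mathcal L_0\,C^1(\bar Q)^3$ is not dense in $L$. Data outside its closure have no solution in the closure of $C^1(\bar Q)^3$. □

*Remark* 6.3. Each face in this example is smooth and characteristic of constant multiplicity, which is the local setting of [18]; the anomalous flux enters or leaves through the vertex. The example shows that (R) cannot be deleted from theorem 4.6. It does not show that (R) is necessary for each individual system, and it does not decide the case of a corner with noncharacteristic faces.

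## Appendix

### The proof of lemma 3.1

By (R), the nonzero eigenvalues of $A(x,k)$ lie in a fixed compact subset of $\mathbb R\setminus\{0\}$ when $x\in\mathcal N$ and $1/2\le|k|\le2$. For these $x$ and $k$,

$$
A(x,k)^\dagger=\frac1{2\pi i}\oint\lambda^{-1}\big(\lambda-A(x,k)\big)^{-1}d\lambda ,
$$

where the fixed contour surrounds that set but not the origin. All $k$-derivatives of $A^\dagger$ are therefore bounded there and, by the resolvent identity, Lipschitz in $x$. Since $A^\dagger$ is homogeneous of degree $-1$ in $k$,

$$
|\partial_k^\gamma A(x,k)^\dagger|+\frac{|\partial_k^\gamma A(x,k)^\dagger-\partial_k^\gamma A(x',k)^\dagger|}{|x-x'|}\le C_\gamma|k|^{-1-|\gamma|},\qquad k\ne0. \tag{A.1}
$$

Define

$$
E(x,z)=\frac{-i}{(2\pi)^d}\int_{\mathbb R^d}\mathrm e^{ik\cdot z}\,\hat\theta(k)\,A(x,k)^\dagger\,dk .
$$

This function is real, because $\theta$ is real and $A^\dagger$ is real and odd in $k$.

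The function $\hat\theta$ is of Schwartz class, and $\hat\theta(k)=O(|k|^{d+4})$ at the origin. By (A.1), the function $k^\beta\hat\theta(k)A(x,k)^\dagger$ is thus of class $C^{d+2}$ in $k$, and its derivatives up to that order are integrable, uniformly in $x$. The same holds for its difference quotients in $x$. Integrating by parts $d+2$ times gives (3.2).

Finally, the Fourier transform of $P(x,\cdot)$ is $\hat\theta A^\dagger A$. The transform of the left side of (3.3) is therefore $i\hat\theta AA^\dagger A=i\hat\theta A$, which is the transform of the right side. □

## References

[1] F. Ben Belgacem, C. Bernardi, M. Costabel, and M. Dauge. Un résultat de densité pour les équations de Maxwell. *C. R. Acad. Sci. Paris Sér. I Math.*, 324:731–736, 1997.

[2] M. Berggren and L. Hägg. Well-posed variational formulations of Friedrichs-type systems. *J. Differential Equations*, 292:90–131, 2021. arXiv:2004.12778.

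[3] K. Burazin, M. Erceg, and S. K. Soni. m-accretive extensions of Friedrichs operators. arXiv:2505.03657, 2025.

[4] A. Ern and J.-L. Guermond. *Theory and Practice of Finite Elements*. Springer, 2004.

[5] A. Ern and J.-L. Guermond. Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes. *Comput. Methods Appl. Math.*, 16:51–75, 2016.

[6] A. Ern, J.-L. Guermond, and G. Caplain. An intrinsic criterion for the bijectivity of Hilbert operators related to Friedrichs' systems. *Comm. Partial Differential Equations*, 32:317–341, 2007.

[7] K. O. Friedrichs. The identity of weak and strong extensions of differential operators. *Trans. Amer. Math. Soc.*, 55:132–151, 1944.

[8] K. O. Friedrichs. Symmetric positive linear differential equations. *Comm. Pure Appl. Math.*, 11:333–418, 1958.

[9] T. Führer, R. González, and M. Karkulik. Well-posedness of first-order acoustic wave equations and space-time finite element approximation. arXiv:2311.10536, 2023.

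[10] L. Halpern and J. Rauch. Hyperbolic boundary value problems with trihedral corners. *Discrete Contin. Dyn. Syst.*, 36:4403–4450, 2016.

[11] L. Halpern and J. Rauch. Strictly dissipative boundary value problems at trihedral corners. *Séminaire Laurent Schwartz — EDP et applications*, Exposé no. 11, 2016–2017.

[12] M. Kurula and H. Zwart. Linear wave systems on n-D spatial domains. *Internat. J. Control*, 88:1063–1077, 2015.

[13] P. D. Lax and R. S. Phillips. Local boundary conditions for dissipative symmetric linear differential operators. *Comm. Pure Appl. Math.*, 13:427–455, 1960.

[14] R. D. Moyer. On the nonidentity of weak and strong extensions of differential operators. *Proc. Amer. Math. Soc.*, 19:487–488, 1968.

[15] F. Murat. Compacité par compensation: condition nécessaire et suffisante de continuité faible sous une hypothèse de rang constant. *Ann. Scuola Norm. Sup. Pisa Cl. Sci.*, 8:69–102, 1981.

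[16] S. Osher. Initial-boundary value problems for hyperbolic systems in regions with corners. II. *Trans. Amer. Math. Soc.*, 198:155–175, 1974.

[17] R. S. Phillips. Dissipative operators and hyperbolic systems of partial differential equations. *Trans. Amer. Math. Soc.*, 90:193–254, 1959.

[18] J. Rauch. Symmetric positive systems with boundary characteristic of constant multiplicity. *Trans. Amer. Math. Soc.*, 291:167–187, 1985.

[19] J. R. Schulenberger and C. H. Wilcox. Coerciveness inequalities for nonelliptic systems of partial differential equations. *Ann. Mat. Pura Appl.*, 88:229–305, 1971.

[20] N. Skrepek. Well-posedness of linear first order port-Hamiltonian systems on multidimensional spatial domains. arXiv:1910.09847, 2019.

[21] N. Skrepek and D. Pauly. Weak equals strong $L^2$ regularity for partial tangential traces on Lipschitz domains. arXiv:2309.14977, 2023.

[22] J. C. Willems. Dissipative dynamical systems, parts I and II. *Arch. Rational Mech. Anal.*, 45:321–393, 1972.
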